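\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\unu}{\underline{\nu}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\epi}{epi}
\def\a{\mathfrak a}
\def\b{\mathfrak b}

\title[The Sudakov decomposition for convex costs]{A short proof of the Sudakov decomposition for convex costs}
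\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cc$ be a superlinear convex function on $\R^d$ and $\upi$ an optimal plan for the cost $\cc(y-x)$, with absolutely continuous first marginal. Bardelloni and Bianchini showed that $\R^d$ splits into relatively open sets, parallel to faces of $\cc$, on which the Lebesgue measure has absolutely continuous conditional measures and the transport is cyclically connected. We give a short self-contained proof. A single application of Fubini's theorem yields both the covering property and the absolute continuity, and a balance of mass yields the connectedness.

The original proof treats compactly supported marginals. Ours covers arbitrary marginals, with the exception of relative openness, for which the second marginal must have compact support. An example shows that without this assumption relative openness can fail.
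\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S_intro}

Let $\cc:\R^d\to[0,\infty)$ be convex and superlinear, and let $\mu,\nu$ be probability measures on $\R^d$ with $\mu\ll\Le^d$. We study the minimizers of
\begin{equation}
\label{E_problem}
\int \cc(y-x)\,\pi(dxdy),\qquad \pi\in\Pi(\mu,\nu),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of plans with marginals $\mu$ and $\nu$. The minimum is assumed to be finite throughout.

Sudakov \cite{Sud} proposed to solve Monge's problem for a norm by cutting it into independent problems on affine pieces. The delicate point is that the conditional measures of $\mu$ on such pieces could be singular \cite{AP}. The program was completed by Caravenna \cite{Car} for strictly convex norms, by Bianchini and Daneri \cite{BD} for all norms, and by Bardelloni and Bianchini \cite{BB} for the costs considered here; see \cite{Hua} for recent work on manifolds. Optimal maps can also be obtained without a decomposition, for norms in \cite{CDP} and for some convex costs in \cite{CDS,JS}. We know of no proof of the theorem of \cite{BB} other than the original one, which rests on the main results of \cite{BD} and on the theory of linear preorders of \cite{BC}. The purpose of this paper is to give a direct proof.

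The statement needs some terminology from \cite{BB}. Let $\{S_\a\}_{\a\in\A}$ be the partition into the level sets of a Borel map $\mathtt f$ with values in a Polish space. Disintegrate a given plan as $\upi=\int\upi_\a\,m(d\a)$ with respect to $\mathtt f(x)$, and call $\mu_\a,\unu_\a$ the marginals of $\upi_\a$. We write
\[
\Pi(\mu,\{\unu_\a\}):=\Big\{\int\pi_\a\,m(d\a):\ \pi_\a\in\Pi(\mu_\a,\unu_\a)\Big\}.
\]
The partition is \emph{Lebesgue regular} if, for a finite measure equivalent to $\Le^d$, almost every conditional measure is absolutely continuous with respect to $\Ha^h\llcorner_{S_\a}$, where $h=\dim\aff S_\a$. A set is \emph{locally affine} if it is open in its affine hull.

A \emph{carriage} of a plan is a measurable set on which the plan is concentrated. Given a carriage $\Gamma$ and a convex set $O$, a set $S$ is \emph{$\ind_O$-cyclically connected} if any two of its points occur among the $x_i$ of a finite family $(x_i,y_i)\in\Gamma$, $i\in\mathbb Z/k\mathbb Z$, with $y_i-x_{i+1}\in O$ for all $i$. Here $\ind_O$ equals $0$ on $O$ and $+\infty$ elsewhere.

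\begin{theorem}
\label{T_main}
Let $\upi$ be optimal for \eqref{E_problem}. There are a Borel partition $\{S^h_\a\}$ and sets $O^h_\a$, with $h=0,\dots,d$ and $\a\in\A^h$, such that:
\begin{enumerate}
\item\label{I_open} $S^h_\a$ has affine dimension $h$, and it is locally affine if $\nu$ has compact support;
\item\label{I_face} $O^h_\a$ is the projection of a proper $h$-dimensional extremal face of $\epi\cc$, and $\aff O^h_\a$ is parallel to $\aff S^h_\a$;
\item\label{I_cover} the sets $S^h_\a$ cover $\Le^d$-almost all of $\R^d$;
\item\label{I_reg} the partition is Lebesgue regular;
\item\label{I_opt} a plan $\pi\in\Pi(\mu,\{\unu^h_\a\})$ is optimal if and only if
\[
\sum_h\int\!\!\int\ind_{O^h_\a}(y-x)\,\pi^h_\a(dxdy)\,m^h(d\a)<\infty;
\]
\item\label{I_cyc} for every $\pi\in\Pi(\mu,\{\unu^h_\a\})$ and every carriage $\Gamma$ of $\pi$ there is a $\mu$-negligible set $N$ such that every $S^h_\a\setminus N$ is $\ind_{O^h_\a}$-cyclically connected.
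\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{BB} (we use the numbering of the arXiv version), with one difference. There the sets are said to be locally affine for all $\mu,\nu$. The proof in \cite{BB} is carried out for compactly supported $\mu$ and $\nu$, and Remark 1.3 of that paper sketches a passage to the limit for the general case. That extension is false, so the restriction in Point \eqref{I_open} cannot simply be dropped.

\begin{proposition}
\label{P_counter}
For $d=2$ there are $\cc,\mu,\nu$ as above, with $\mu$ compactly supported, and an optimal plan $\upi$, such that no partition into locally affine sets satisfies Points \eqref{I_face}, \eqref{I_cover} and \eqref{I_opt}.
\end{proposition}

Thus Theorem \ref{T_main} contains the whole conclusion of \cite[Theorem 1.1]{BB} when $\nu$ has compact support, and everything except openness in general.

\subsection{Description of the approach}
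\label{Ss_approach}

We keep the general plan of \cite{BD,BB}. A Kantorovich potential, extended in time by the Lax formula, gives a first partition. Each piece is then refined by means of a function recording which points can be reached from which, until the dimension stops decreasing. The concatenation rule for optimal rays (Lemma \ref{L_concat}) and the idea of prolonging rays through an area estimate also come from these papers. The area estimate, proved by approximating with finitely many cones, goes back to \cite{BG,Car}, and its use with transversal planes to \cite{CD}. The proof becomes short because of three changes.

\emph{No disintegration is computed.} We only show that every set of positive measure meets some piece in a set of positive $\Ha^h$-measure. This implies Points \eqref{I_cover} and \eqref{I_reg} together. It follows from Fubini's theorem once certain sets swept by optimal rays have positive measure, and it does not matter which rays sweep them. So we never need to approximate a prescribed field of rays, and sheaf sets, fibrations and uniqueness theorems for plans disappear. A Fubini argument of this kind was used for one-dimensional rays in \cite{BCav}.

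\emph{The refining function is a potential.} We code the reachable sets by a ternary expansion, as in \cite{BD,BB}. However, we use only the support of the plan, and only steps in the interior of the face. The resulting function is lower semicontinuous, and the plan moves each point to a minimizer of it. Hence one statement, Proposition \ref{P_potential}, serves for the first partition and for all the refinements.

\emph{Other plans are handled by counting mass.} A set which cannot be left along one plan satisfies an equality between its mass and the mass of its targets, as in Hall's marriage theorem. This equality involves only the marginals. It replaces the construction of a minimal equivalence relation over all carriages.

We use no result from the papers just cited. The outside tools are Kantorovich duality, elementary convex geometry, the disintegration and differentiation theorems, and the facts on Borel sets stated in the appendix.

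\subsection{Structure of the paper}
\label{Ss_structure}

Section \ref{S_notation} fixes the notation. Section \ref{S_partitions} defines directed partitions and gives the criterion for Lebesgue regularity. Section \ref{S_potential} constructs the partition of a potential, and Section \ref{S_indicator} applies it to the cost $\ind_K$. Theorem \ref{T_main} and Proposition \ref{P_counter} are proved in Section \ref{S_proof}. The measurability checks are collected in Appendix \ref{A_meas}.

\section{Notations and elementary facts}
\label{S_notation}

We write $|E|$ for the Lebesgue measure of $E\subset\R^n$ and $\ri$ for the relative interior. The measure $\Ha^0$, and the Lebesgue measure of $\R^0=\{0\}$, are counting measures. A \emph{convex body} is a compact convex set with nonempty interior. Families of compact sets carry the Hausdorff distance.

\subsection{Faces}

Let $\cc:\R^n\to[0,\infty]$ be convex, l.s.c.\ and superlinear. A \emph{face of $\cc$} is the projection on $\R^n$ of an extremal face of $\epi\cc$ contained in the graph of $\cc$. It is a compact convex set on which $\cc$ is affine. We recall the following facts \cite[\S 18]{Roc}.

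Each $v$ with $\cc(v)<\infty$ lies in the relative interior of exactly one face $\Phi(v)$, which is the smallest face containing $v$. Two nested faces of the same dimension coincide. The faces of $\cc$ contained in a face $O$ are the faces of $\ind_O$. Finally, if $v=\lambda v'+(1-\lambda)v''$ with $0<\lambda<1$, then
\begin{equation}
\label{E_face}
\cc(v)=\lambda\cc(v')+(1-\lambda)\cc(v'')\quad\Longleftrightarrow\quad v',v''\in\Phi(v).
\end{equation}

\subsection{Unions of convex sets}

The next lemma is classical.

\begin{lemma}
\label{L_boundary}
For an arbitrary family of open convex sets $C_i\subset\R^h$, the set $\bigcup_i\clos C_i\setminus\bigcup_iC_i$ is negligible. In particular, if $K$ is a convex body and $W\subset\R^h$ is any set, then $(W-K)\setminus(W-\inter K)$ and the boundary of $W-\inter K$ are negligible.
\end{lemma}

\begin{proof}
The open set $\bigcup_iC_i$ has positive lower density at each point of each $\clos C_i$, and density zero at almost every point of its complement. For the last assertion, note that $\clos(W-\inter K)=\clos W-K$ and $\clos W-\inter K=W-\inter K$.
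\end{proof}

\section{Directed partitions and disintegration}
\label{S_partitions}

\begin{definition}
\label{D_directed}
A \emph{directed partition} $(G,F)$ is a Borel set $G\subset\R^n$ with a Borel map $F$ from $G$ to the faces of $\cc$. The \emph{label} of $x\in G$ is the pair $(F(x),L(x))$, where $L(x)$ is the translate of $\aff F(x)$ through $x$. The \emph{leaves} are the level sets of the label, and the \emph{dimension} of a leaf is that of its face. The partition is \emph{open} if each leaf is open in its plane $L(x)$.
\end{definition}

The label is a Borel map into a Polish space, once a plane is recorded by its point nearest to the origin.

\begin{definition}
\label{D_fubini}
Let $\{S_\a=\mathtt f^{-1}(\a)\}$ be a Borel partition of a Borel set $G$, with $S_\a$ contained in a plane of dimension $h(\a)$ and $h$ Borel. It has the \emph{Fubini property} if for every Borel set $E\subset G$ with $|E|>0$ there is $\a$ with $\Ha^{h(\a)}(E\cap S_\a)>0$.
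\end{definition}

\begin{lemma}
\label{L_regular}
Assume the Fubini property, and let $\lambda\ll\Le^n$ be a finite measure on $G$. Then its conditional measures satisfy $\lambda_\a\ll\Ha^{h(\a)}\llcorner_{S_\a}$ for almost every $\a$.
\end{lemma}

\begin{proof}
Take a Borel version of $\a\mapsto\lambda_\a$ with each $\lambda_\a$ concentrated on $S_\a$, setting $\lambda_\a=0$ for exceptional $\a$. Consider the Borel set
\[
E:=\Big\{x\in G:\ \lim_{j\to\infty}j^{h(\mathtt f(x))}\lambda_{\mathtt f(x)}\big(B(x,1/j)\big)=\infty\Big\}.
\]
Apply the differentiation theorem \cite[Theorems 7.14, 7.15]{Rud} in the plane of $S_\a$. It shows that $E\cap S_\a$ is $\Ha^{h(\a)}$-negligible and carries the singular part of $\lambda_\a$; if $h(\a)=0$ both statements are trivial. By the Fubini property $|E|=0$. Hence $\lambda_\a(E)=0$ for almost every $\a$.
\end{proof}

\section{Construction of the directed partition of a potential}
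\label{S_potential}

In this section $\psi:\R^n\to(-\infty,\infty]$ is l.s.c., and one of the following holds:
\begin{itemize}
\item[(A)] $\cc\geq0$ is finite, convex and superlinear, and $\{\psi<\infty\}$ is nonempty and bounded;
\item[(B)] $\cc=\ind_K$ for a convex body $K$, and $\psi$ is bounded.
\end{itemize}
A \emph{minimizer for $x$} is a minimum point of $y\mapsto\cc(y-x)+\psi(y)$.

\begin{proposition}
\label{P_potential}
There is an open directed partition $(G,F)$ with the Fubini property such that $|\R^n\setminus G|=0$ and, for each $x\in G$:
\begin{enumerate}
\item every minimizer $y$ for $x$ satisfies $y-x\in F(x)$;
\item some $y\in x+\ri F(x)$ is a minimizer for all the points of a neighborhood of $x$ in its leaf.
\end{enumerate}
\end{proposition}

In particular, $F(x)$ is the smallest face containing $y-x$ for all the minimizers $y$.

\subsection{Optimal rays and cells}

Set $\phi(0,\cdot):=\psi$ and, for $t>0$,
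\[
\phi(t,x):=\min_y\Big\{t\,\cc\Big(\frac{y-x}{t}\Big)+\psi(y)\Big\}.
\]
Then $\phi\geq\inf\psi>-\infty$, and on $\{t>0\}$ the function $\phi$ is l.s.c.\ and locally bounded. For $P=(t,x)$ and $Q=(s,z)$ with $t>s\geq0$, put
\[
v(P,Q):=\frac{z-x}{t-s},\qquad \cc(P,Q):=(t-s)\,\cc(v(P,Q)),\qquad\Phi(P,Q):=\Phi(v(P,Q)).
\]
By convexity $\cc(P,R)\leq\cc(P,Q)+\cc(Q,R)$, and therefore $\phi(P)\leq\cc(P,Q)+\phi(Q)$. We write $P\to Q$ if equality holds in the last inequality. Thus $y$ is a minimizer for $x$ exactly when $(1,x)\to(0,y)$.

\begin{lemma}
\label{L_concat}
Let $P,Q,R$ have strictly decreasing times. Then $P\to Q\to R$ if and only if $P\to R$ and $v(P,Q),v(Q,R)\in\Phi(P,R)$.
\end{lemma}

\begin{proof}
Both $\cc(P,Q)+\phi(Q)$ and $\cc(P,R)+\phi(R)$ lie between $\phi(P)$ and $\cc(P,Q)+\cc(Q,R)+\phi(R)$. By \eqref{E_face}, each of the two conditions says that these two bounds coincide.
\end{proof}

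In this situation $\Phi(P,R)$ contains $\Phi(P,Q)$ and $\Phi(Q,R)$. Define the \emph{rank} of a point $P$ with positive time by
\[
r(P):=\max\big\{\dim\Phi(P,R):\ P\to R,\ R\in\{t=0\}\big\}.
\]
It follows that
\begin{equation}
\label{E_rank}
P\to Q\quad\Longrightarrow\quad r(P)\geq r(Q).
\end{equation}

\begin{definition}
\label{D_cell}
Let $P=(t,w)\to R=(0,y)$ with $t>1$, and assume that $O:=\Phi(P,R)$ has dimension $r(P)$. The \emph{cell} of $(P,R)$, with face $O$, is
\[
C:=\big(w+(t-1)\ri O\big)\cap\big(y-\ri O\big).
\]
\end{definition}

The cell is convex and open in the plane $y-\aff O$, and it contains $y-v(P,R)$. Hence its closure is $(w+(t-1)O)\cap(y-O)$.

Let $x\in C$. Lemma \ref{L_concat} gives $P\to(1,x)\to R$, so $y$ is a minimizer for $x$. If $y'$ is any minimizer for $x$ and $R'=(0,y')$, then $P\to R'$ and $\Phi(P,R')\supset\Phi(P,(1,x))=O$. Since $\dim O=r(P)$, these two faces are equal, and so $y'-x\in O$. Therefore $O$ is the smallest face containing all such $y'-x$. In particular it depends only on $x$, and $r(1,x)=\dim O$.

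We let $G$ be the union of all the cells, and $F(x)$ the face of any cell containing $x$. The objects $\phi$, $r$, $G$, $F$ are Borel by Lemma \ref{L_borel}. We have just shown that $(G,F)$ is open and satisfies Points (1) and (2) of Proposition \ref{P_potential}. It remains to prove that $|\R^n\setminus G|=0$ and that the Fubini property holds.

\subsection{Area estimate and prolongation of rays}

\begin{lemma}
\label{L_area}
Let $t>1/2$ and $0<\tau<1$. Let $A\subset\R^n$ be analytic and $Y\subset\R^n$ be Borel, and assume that for each $x\in A$ there is $y\in Y$ with $(t,x)\to(1/2,y)$. Then the analytic set
\[
Z:=\big\{(1-\tau)x+\tau y:\ x\in A,\ y\in Y,\ (t,x)\to(1/2,y)\big\}
\]
satisfies $|Z|\geq(1-\tau)^n|A|$.
\end{lemma}

\begin{proof}
Select $y=T(x)$ measurably. By Lusin's theorem we may assume that $A$ is compact, that $T$ and $\phi(t,\cdot)$ are continuous on $A$, and that $Y=T(A)$. Put $g:=\phi(1/2,\cdot)$ and write $\cc((t,x),(1/2,y))=k(y-x)$. Let $k_j$ be the inf-convolution of $k$ with $j|\cdot|$. These functions are convex and $j$-Lipschitz, and they increase to $k$. The graph of $g$ over $Y$ is bounded, so there is a finite set $Y_j\subset Y$ with
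\begin{equation}
\label{E_finite}
\min_{y\in Y_j}\big\{k_j(y-x)+g(y)\big\}\leq\phi(t,x)+1/j\qquad\text{for all }x\in A.
\end{equation}
Order $Y_j$, and let $T_j(x)$ be the first minimum point in \eqref{E_finite}.

We claim that $x\mapsto(1-\tau)x+\tau T_j(x)$ is injective. Suppose that $x$ and $x'$ have the same image, and put $y=T_j(x)$, $y'=T_j(x')$, $u=y-x$, $u'=y'-x'$. Then
\[
y-x'=(1-\tau)u+\tau u',\qquad y'-x=\tau u+(1-\tau)u',
\]
so that $k_j(y-x')+k_j(y'-x)\leq k_j(u)+k_j(u')$. Hence $y$ and $y'$ are both minimum points, for $x$ and for $x'$. This forces $y=y'$, and then $x=x'$.

On each of the finitely many level sets of $T_j$ the map is a homothety of ratio $1-\tau$. Its image $Z_j$ thus has measure $(1-\tau)^n|A|$. The $Z_j$ lie in a fixed ball, so $|\limsup_jZ_j|\geq(1-\tau)^n|A|$.

Finally let $z\in\limsup_jZ_j$. Along a subsequence $z=(1-\tau)x_j+\tau T_j(x_j)$, where $x_j$ converges to some $x\in A$ and $T_j(x_j)$ to some $y\in Y$. By \eqref{E_finite} and the lower semicontinuity of $g$, we get $k_i(y-x)+g(y)\leq\phi(t,x)$ for every $i$. Thus $(t,x)\to(1/2,y)$ and $z\in Z$.
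\end{proof}

From now on $Y_h:=\{y:\ r(1/2,y)\geq h\}$.

\begin{lemma}
\label{L_prolong}
For almost every $x$ there is $P\to(1,x)$ with $r(P)=r(1,x)$.
\end{lemma}

\begin{proof}
Let $H$ be the analytic set of such $x$. Fix $\rho>0$ and $t\in(1,2)$, and put $A_h:=\{x\in B(0,\rho):\ r(t,x)=h\}$. For $x\in A_h$, take a segment from $(t,x)$ to $\{t=0\}$ which attains the rank. Its point $(1/2,y)$ satisfies $(t,x)\to(1/2,y)$ and $y\in Y_h$.

Apply Lemma \ref{L_area} to $A_h$ and $Y_h$ with $1-\tau=1/(2t-1)$, the value which corresponds to time $1$. We obtain a set $Z_h$ with $|Z_h|\geq(2t-1)^{-n}|A_h|$, each point $z$ of which satisfies
\[
(t,x)\to(1,z)\to(1/2,y)\qquad\text{for some }x\in A_h,\ y\in Y_h.
\]
By \eqref{E_rank}, $r(1,z)=h$. So the sets $Z_0,\dots,Z_n$ are disjoint and contained in $H$.

Since $\phi$ is locally bounded and bounded from below, and $\cc$ is superlinear, the velocities of these rays are bounded by a constant $M$ independent of $t$. Therefore
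\[
\big|H\cap B(0,\rho+M(t-1))\big|\geq(2t-1)^{-n}|B(0,\rho)|.
\]
Now let $t\downarrow1$.
\end{proof}

\subsection{The Fubini property}

\begin{proof}[End of the proof of Proposition \ref{P_potential}]
Let $E\subset\R^n$ be any Borel set with $|E|>0$. We show that $E$ meets a leaf of some dimension $h$ in a set of positive $\Ha^h$-measure. This gives the Fubini property, and also $|\R^n\setminus G|=0$. Shrinking $E$, we may assume that $r(1,\cdot)=h$ on $E$ and that the conclusion of Lemma \ref{L_prolong} holds at all its points.

\emph{Step 1: many points of $E$ have a ray through one point.} For $x\in E$ choose $(1,x)\to(0,y_0)$ such that $O:=\Phi(y_0-x)$ has dimension $h$. By Lemma \ref{L_concat}, every point $y$ of
\[
\big(x+\tfrac12\ri O\big)\cap\big(y_0-\tfrac12\ri O\big)
\]
satisfies $(1,x)\to(1/2,y)$ and $y\in Y_h$. This set is nonempty and open in an $h$-dimensional plane. Its image under one of the finitely many coordinate projections $\mathtt p:\R^n\to\R^h$ therefore has positive measure. By Fubini's theorem we can fix $\mathtt p$ so that the analytic sets
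\[
A_q:=\big\{x\in E:\ (1,x)\to(1/2,y)\text{ for some }y\in Y_h\text{ with }\mathtt py=q\big\}
\]
have positive measure for all $q$ in a subset of $\R^h$ of positive measure. For these $q$, Lemma \ref{L_area} shows that
\[
Z_q:=\big\{\tfrac12(x+y):\ x\in E,\ y\in Y_h,\ \mathtt py=q,\ (1,x)\to(1/2,y)\big\}
\]
has positive measure. The set $\{(q,z):z\in Z_q\}$ is analytic. By Fubini's theorem again, there is a point $z$ such that $\{q:\ z\in Z_q\}$ has positive measure.

Put $Q:=(3/4,z)$ and $X:=\{x\in E:\ (1,x)\to Q\}$. If $z\in Z_q$, then $(1,x)\to Q\to(1/2,y)$ for some $x\in E$ and $y\in Y_h$ with $\mathtt px=2\mathtt pz-q$. Hence $r(Q)=h$ by \eqref{E_rank}. Moreover $\mathtt p(X)$ has positive measure, and so
\[
\Ha^h(X)>0.
\]

\emph{Step 2: almost all of $X$ lies in one leaf.} Fix $Q\to R=(0,y)$ such that $O:=\Phi(Q,R)$ has dimension $h$. For $x\in X$ choose $P_x\to(1,x)$ with $r(P_x)=h$. Then
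\[
P_x\to(1,x)\to Q\to R.
\]
So $P_x\to R$, and $\Phi(P_x,R)$ contains $O$ and has dimension at most $h$. It is therefore equal to $O$. Thus $(P_x,R)$ defines a cell $C_x$ with face $O$, and $x\in\clos C_x$ by Lemma \ref{L_concat}.

All the cells $C_x$ are open convex subsets of the same plane $y-\aff O$, so they lie in a single leaf. By Lemma \ref{L_boundary} they cover $\Ha^h$-almost all of $X$.
\end{proof}

\section{Analysis of the transport for an indicator cost}
\label{S_indicator}

Let $K\subset\R^h$ be a convex body, $h\geq1$. Let $\pi$ be a probability measure on $\R^h\times\R^h$, concentrated on $\{y-x\in K\}$, whose first marginal is absolutely continuous.

\subsection{Construction of a potential}

For $\Gamma\subset\R^h\times\R^h$ and $y_0\in\R^h$, let $\mathcal R_\Gamma(y_0)$ be the set of those $x$ for which there is a \emph{chain} $(x_1,y_1),\dots,(x_k,y_k)\in\Gamma$, $k\geq0$, with
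\[
y_0-x_1,\quad y_1-x_2,\quad\dots,\quad y_k-x\ \in\ \inter K.
\]
This is an open set of the form $W-\inter K$. We write $\mathcal R:=\mathcal R_{\supp\pi}$. The conditions on a chain are open, and a carriage $\Gamma\subset\supp\pi$ of $\pi$ is dense in $\supp\pi$. Hence $\mathcal R_\Gamma=\mathcal R$ for every such carriage.

Enumerate the open balls with rational center and radius as $B_1,B_2,\dots$, and define
\begin{equation}
\label{E_psi}
\psi(y):=\sum_{j:\ B_j\cap\mathcal R(y)\neq\emptyset}3^{-j},\qquad\varphi(x):=\min_{x+K}\psi.
\end{equation}
Each set $\{y:\ B_j\cap\mathcal R(y)\neq\emptyset\}$ is open, so $\psi$ is bounded and l.s.c. The value $\psi(y)$ determines which balls meet $\mathcal R(y)$, and thus
\begin{equation}
\label{E_closure}
\psi(y)=\psi(y')\quad\Longrightarrow\quad\clos\mathcal R(y)=\clos\mathcal R(y').
\end{equation}
Let $(G,F)$ be the partition given by Proposition \ref{P_potential} for $\ind_K$ and $\psi$.

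\begin{lemma}
\label{L_minimizer}
For $\pi$-a.e.\ $(x,y)$ one has $\psi(y)=\varphi(x)$, $x\in G$ and $y-x\in F(x)$.
\end{lemma}

\begin{proof}
Let $(x,y)\in\supp\pi$, so that $\varphi(x)\leq\psi(y)$. If $y'\in x+\inter K$, then $\mathcal R(y)\subset\mathcal R(y')$, whence $\psi(y)\leq\psi(y')$. Suppose now that $\varphi(x)<\lambda<\psi(y)$ for a rational $\lambda$. Then $x$ belongs to $\{\psi<\lambda\}-K$ but not to $\{\psi<\lambda\}-\inter K$. By Lemma \ref{L_boundary} such points $x$ form a negligible set. So $y$ is a minimizer for $x$ almost surely, and Proposition \ref{P_potential} gives the rest.
\end{proof}

\subsection{The pieces of full dimension}

Set
\[
U_s:=\{x\in G:\ F(x)=K,\ \varphi(x)=s\}.
\]
By Point (2) of Proposition \ref{P_potential} these sets are open. In particular only countably many are nonempty. When $U_s\times\R^h$ has positive $\pi$-measure, let $\pi_s$ be the normalized restriction of $\pi$ to it, with marginals $\mu_s,\nu_s$. Then
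\begin{equation}
\label{E_good}
\psi(y)=s\ \text{ for $\nu_s$-a.e.\ }y,\qquad\nu_s(x+\inter K)>0\ \text{ for $\mu_s$-a.e.\ }x.
\end{equation}
The first statement is Lemma \ref{L_minimizer}. For the second, $\mu_s$ is concentrated on $\supp\nu_s-K$, hence on $\supp\nu_s-\inter K$ by Lemma \ref{L_boundary}.

\begin{proposition}
\label{P_connected}
Let $\Gamma$ be a carriage of any plan in $\Pi(\mu_s,\nu_s)$. If $\psi(y_0)=s$ and $\nu_s(x+\inter K)>0$, then $x\in\mathcal R_\Gamma(y_0)$.
\end{proposition}

\begin{proof}
Let $U:=\mathcal R_\Gamma(y_0)$, and let $D:=\{y:\ y-\inter K\subset U\}$. The set $D$ is closed and contains $y_0$. It suffices to prove that $\nu_s(D)=1$, because then $x+\inter K$ meets $D$.

\emph{Step 1: balance of mass.} If $(x',y')\in\Gamma$ and $x'\in U$, then $y'\in D$. Hence
\begin{equation}
\label{E_hall}
\mu_s(U)\leq\nu_s(D).
\end{equation}
On the other hand, $D-K\subset U$ up to a negligible set by Lemma \ref{L_boundary}, so $\pi_s(U\times D)=\nu_s(D)$. Together with \eqref{E_hall} this gives $\pi_s(U\times(\R^h\setminus D))=0$. We can therefore choose a carriage $\Gamma_0\subset\supp\pi$ of $\pi$ such that every $(x',y')\in\Gamma_0$ satisfies
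\begin{equation}
\label{E_Gamma0}
x'\in G,\qquad\psi(y')=\varphi(x'),\qquad x'\in U_s\cap U\ \Rightarrow\ y'\in D.
\end{equation}

\emph{Step 2: $U_s\cap\mathcal R(y_0)\subset U$.} Let $z$ belong to the left-hand side, and take a chain $(x_i,y_i)_{i=1}^k$ in $\Gamma_0$ from $y_0$ to $z$. Then
\[
s=\psi(y_0)\geq\varphi(x_1)=\psi(y_1)\geq\dots\geq\varphi(x_k)=\psi(y_k)\geq\varphi(z)=s.
\]
So $y_{i-1}\in x_i+\inter K$ is a minimizer for $x_i$. This forces $F(x_i)=K$, and thus $x_i\in U_s$. By \eqref{E_Gamma0}, $y_{i-1}\in D$ implies $x_i\in U$ and then $y_i\in D$. By induction $y_k\in D$, so $z\in U$.

\emph{Step 3.} Every $z\in U_s$ has a minimizer $y\in z+\inter K$. Then $z\in\mathcal R(y)$ and $\psi(y)=s$, so $z\in\clos\mathcal R(y_0)$ by \eqref{E_closure}. The boundary of $\mathcal R(y_0)$ is negligible by Lemma \ref{L_boundary}. Step 2 now gives $\mu_s(U)=1$, and \eqref{E_hall} gives $\nu_s(D)=1$.
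\end{proof}

\section{Proof of Theorem \ref{T_main}}
\label{S_proof}

We return to the data of the introduction. A directed partition $(G,F)$ in $\R^d$ is \emph{admissible} if it has the Fubini property and $\upi$ is concentrated on $\{x\in G,\ y-x\in F(x)\}$.

\emph{Step 1: a first admissible partition.} The cost is continuous and the optimal cost is finite. By Kantorovich duality \cite[Theorem 5.10(ii)]{Vil} there is $f:\R^d\to[-\infty,\infty)$ such that the function $\psi(y):=\sup_x\{f(x)-\cc(y-x)\}$ satisfies
\[
\cc(y-x)+\psi(y)=f(x)\in\R\qquad\text{for $\upi$-a.e.\ }(x,y).
\]
Thus $\psi$ is l.s.c., it never equals $-\infty$, and $y$ is a minimizer for $x$ for $\upi$-a.e.\ $(x,y)$. For all large $j$, let $(G_j,F_j)$ be given by Proposition \ref{P_potential} for $\cc$ and $\psi+\ind_{\clos B(0,j)}$.

If $\nu$ has compact support, take $(G,F):=(G_j,F_j)$ for some $j$ with $\supp\nu\subset B(0,j)$. This partition is admissible and open.

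In general, let $G$ be the set of $x\in\bigcap_jG_j$ for which $F_j(x)$ is eventually constant, and let $F(x)$ be the final value. Suppose that $x\in\bigcap_jG_j$ has a minimizer for $\psi$. For large $j$, the face $F_j(x)$ is the smallest one containing $y-x$ for all such minimizers $y$ with $|y|\leq j$. These faces increase with $j$, so they stabilize. Hence $x\in G$, and $y-x\in F(x)$ for every minimizer $y$. Moreover, a subset of $G$ of positive measure has a subset of positive measure on which $F=F_j$ for one fixed $j$. So the Fubini property is inherited, and $(G,F)$ is admissible.

\emph{Step 2: refinement.} For $h=d,d-1,\dots,1$ in turn, we modify the $h$-dimensional leaves of the current admissible partition as follows.

Disintegrate $\upi$ with respect to the label $\a=(O_\a,L_\a)$, and call $S_\a$ the leaves. By Lemma \ref{L_regular} there is a Borel set of labels of full measure for which $\upi_\a$ is concentrated on $\{x\in S_\a,\ y-x\in O_\a\}$ and $\mu_\a$ is absolutely continuous in $L_\a$. Remove from $G$ the $h$-dimensional leaves whose labels are outside this set.

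For the remaining $h$-dimensional leaves choose $o_\a\in L_\a$, $v_\a\in O_\a$ and an orthonormal basis of $L_\a-o_\a$, all Borel in $\a$. (Take the points nearest to the origin, and orthonormalize the projections of the standard basis.) In the coordinates $x-o_\a$ and $y-o_\a-v_\a$, the plan $\upi_\a$ is as in Section \ref{S_indicator}, with $K_\a=O_\a-v_\a$. We obtain $\psi_\a$, $\varphi_\a$ and $(G_\a,F_\a)$, which we read in the original coordinates. They are Borel in $\a$ by Lemma \ref{L_borel}, and the values of $F_\a$ are faces of $\cc$ contained in $O_\a$. Replace $S_\a$ by $S_\a\cap G_\a$, and on this set replace $F$ by $F_\a$.

The new partition is admissible. Indeed, the condition on $\upi$ follows from Lemma \ref{L_minimizer}. A Borel set $E$ of positive measure in the new domain meets some old leaf $S_\a$ in a set of positive measure. If that leaf was modified, $E\cap S_\a$ meets some leaf of $(G_\a,F_\a)$ in a set of positive measure. In both cases the set found lies in one new leaf, of the corresponding dimension. Also, if the old partition is open then so is the new one, since $(G_\a,F_\a)$ is open in $L_\a$.

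The leaves which still have dimension $h$ are not touched by the later steps. We split each of them into the countably many \emph{pieces}
\[
S_\b:=\{x\in S_\a\cap G_\a:\ F_\a(x)=O_\a,\ \varphi_\a(x)=s\},\qquad O_\b:=O_\a,\qquad\b=(\a,s).
\]
Each piece is the intersection of $S_\a$ with one of the open sets $U_s$ of Section \ref{S_indicator}. By uniqueness of disintegration, for almost every such $\b$ the conditional plan $\upi_\b$ is the corresponding measure $\pi_s$.

\emph{Step 3: Points \eqref{I_open}--\eqref{I_reg}.} After the step $h=1$, take as further pieces the $0$-dimensional leaves, with their faces. The pieces form a Borel partition of $G$ with the Fubini property. Those of dimension $h\geq1$ with $\Ha^h(S_\b)=0$ therefore have a negligible Borel union, which we remove from $G$. Finally, make each point outside $G$ a piece, with $O_\b=\{v_0\}$ for a fixed extreme point $v_0$ of $\operatorname{argmin}\cc$.

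We now have a Borel partition of all of $\R^d$ with the Fubini property, and $y-x\in O_\b$ holds $\upi_\b$-a.e.\ for almost every $\b$. Group the pieces by their dimension $h$. Points \eqref{I_open}--\eqref{I_cover} hold by construction, and Point \eqref{I_reg} is Lemma \ref{L_regular}.

\emph{Step 4: Point \eqref{I_opt}.} Let $\ell_\b$ be an affine function equal to $\cc$ on $O_\b$. By convexity and \eqref{E_face}, we have $\cc\geq\ell_\b$ on $\aff O_\b$, with equality exactly on $O_\b$. Let $\pi\in\Pi(\mu,\{\unu_\b\})$. The marginals of $\pi_\b$ are concentrated on the parallel planes $\aff S_\b$ and $\aff S_\b+O_\b$, so $y-x\in\aff O_\b$ holds $\pi_\b$-a.e.

Under either of the two conditions in Point \eqref{I_opt}, $y-x$ is $\pi_\b$-integrable for almost every $\b$. Its integral is then determined by the marginals: truncate the coordinates of $x$ and of $y$ at $\pm j$, and use dominated convergence. Consequently
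\[
\int\cc(y-x)\,d\pi_\b=\int\cc(y-x)\,d\upi_\b+\int(\cc-\ell_\b)(y-x)\,d\pi_\b.
\]
Integrate in $\b$. The plan $\pi$ is optimal if and only if the last term vanishes for almost every $\b$, that is, if and only if $y-x\in O_\b$ almost everywhere.

\emph{Step 5: Point \eqref{I_cyc}.} We may assume that $\Gamma$ is Borel. For a piece $\b=(\a,s)$ of positive dimension let
\[
\Gamma_\b:=\big\{(x,y)\in\Gamma:\ x\in S_\b,\ y\in L_\a+O_\a,\ \psi_\a(y)=s,\ \unu_\b(x+\ri O_\b)>0\big\}.
\]
For a piece which is a point let $\Gamma_\b:=\{(x,y)\in\Gamma:\ x\in S_\b,\ y-x\in O_\b\}$. By \eqref{E_good}, $\Gamma_\b$ is a carriage of $\pi_\b$ for almost every $\b$. Fix a Borel set of indices of full measure on which this holds and on which, in positive dimension, $\upi_\b=\pi_s$. The union of the $\Gamma_\b$ over these indices is a Borel carriage of $\pi$. Let $N$ be the complement of its projection on the first factor, so that $\mu(N)=0$.

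Let $x,x'\in S_\b\setminus N$, and choose $(x,y),(x',y')\in\Gamma_\b$. If $S_\b$ is a point, the single pair $(x,y)$ is a cycle. Otherwise Proposition \ref{P_connected} gives a chain in $\Gamma_\b$ from $y$ to $x'$ and one from $y'$ to $x$. Together with $(x,y)$ and $(x',y')$ they form the required cycle. \qed

\subsection{\texorpdfstring{The case of $\nu$ with unbounded support}{The case of unbounded support}}
\label{Ss_counter}

The example uses a cost whose large sublevel sets have sharper and sharper tips. This is the behavior that the cone condition of Gangbo and McCann \cite{GM} is designed to exclude.

\begin{proof}[Proof of Proposition \ref{P_counter}]
On $\R^2$ let
\[
\cc(z):=\max\Big\{0,\ \sup_{r\geq3}\big(2r^2|z_1|+r^3|z_2|-r^4\big)\Big\}.
\]
This function is finite and convex. It is superlinear, since $\cc(z)\geq r^2|z|-r^4$ for every $r\geq3$. The face $O:=\{\cc=0\}$ contains $[-3/2,3/2]^2$, and $\cc(s,0)=s^2$ for $s\geq9$.

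Let $(x_j)_{j\geq1}$ be dense in $Q:=(0,1)^2$. Put $y_0:=0$, $a_0:=0$ and, for $j\geq1$,
\[
r_j:=2^{j+3},\quad y_j:=x_j+(r_j^2,0),\quad a_j:=r_j^4,\quad W_j:=\{x\in Q:\ \cc(y_j-x)<a_j\}.
\]
The set $W_j$ is open and contains $x_j+(\delta,0)$ for small $\delta>0$. Taking $r=r_j$ in the definition of $\cc$ shows that each $x\in W_j$ satisfies
\[
r_j|(x-x_j)_2|<2(x-x_j)_1<2.
\]
Hence $|W_j|\leq2^{-j-1}$. So $W:=\bigcup_jW_j$ is open and dense in $Q$, while $|Q\setminus W|\geq1/2$.

Almost every $x\in Q$ belongs to only finitely many $W_j$, and $\cc(y_0-x)-a_0=0$ on $Q$. Thus for a.e.\ $x$ there is a first index $j(x)\geq0$ minimizing $\cc(y_j-x)-a_j$. Put $T(x):=y_{j(x)}$. Let $\mu$ have density proportional to $1/(1+a_{j(x)})$ on $Q$, and set $\nu:=T_\sharp\mu$ and $\upi:=(\mathrm{id},T)_\sharp\mu$.

The function $y_j\mapsto a_j$ is $\nu$-integrable and $\cc(T(x)-x)\leq a_{j(x)}$, so $\upi$ has finite cost. Integrating the inequality $\cc(y_j-x)-a_j\geq\cc(T(x)-x)-a_{j(x)}$ against any plan shows that $\upi$ is optimal. On $Q\setminus W$ we have $j(x)=0$ and $T(x)-x\in\inter O$. Almost everywhere on $W$ we have $j(x)\geq1$ and $T(x)-x\notin O$.

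Suppose that a partition into locally affine sets satisfies Points \eqref{I_face}, \eqref{I_cover} and \eqref{I_opt}. By Point \eqref{I_opt} applied to $\upi$, for $\mu$-a.e.\ $x$ the vector $T(x)-x$ lies in the face attached to the piece of $x$. The only face meeting $\inter O$ is $O$. So some piece $S$ which meets $Q$ has face $O$, and $S$ is open in $\R^2$. Then $S\cap W$ is nonempty and open, whence $\mu(S\cap W)>0$. Almost everywhere on this set $T(x)-x\notin O$, a contradiction.
\end{proof}

\appendix

\section{Measurability}
\label{A_meas}

We use the following results on subsets of products $X\times Y$ of Polish spaces. Projections of Borel sets are analytic, and analytic sets are universally measurable \cite[Theorem 21.10]{Kec}. An analytic subset of $X\times Y$ has a universally measurable selection defined on its projection (Jankov--von Neumann, \cite[Theorem 18.1]{Kec}). Finally we use the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}:
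\begin{itemize}
\item[(AK)] a Borel subset of $X\times Y$ whose sections in $Y$ are $\sigma$-compact has a Borel projection on $X$ and a Borel selection.
\end{itemize}
By (AK), a map with nonempty compact values in $\R^n$ is Borel as soon as its graph in $X\times\R^n$ is Borel.

\begin{lemma}
\label{L_borel}
\begin{enumerate}
\item Let $(\cc_\a,\psi_\a)$ satisfy {\rm(A)} or {\rm(B)} for each $\a$ in a standard Borel space, with $\cc_\a(v)$ and $\psi_\a(y)$ jointly Borel. Then $\phi$, $r$, $G$ and $F$ of Section \ref{S_potential} are jointly Borel in $\a$ and in their own variables.
\item If $K_\a$ and $\pi_\a$ are as in Section \ref{S_indicator} and depend in a Borel way on $\a$, then the function $\psi_\a(y)$ of \eqref{E_psi} is jointly Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We omit $\a$ from the notation. The set $\{\phi\leq\lambda,\ t>0\}$ is the projection of a Borel set with compact sections in $y$. So $\phi$ and the relation $\to$ are Borel. By \eqref{E_face}, $w\in\Phi(v)$ if and only if
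\[
\cc\big(v+(v-w)/j\big)+\cc(w)/j\leq(1+1/j)\,\cc(v)\qquad\text{for some }j\geq1,
\]
so $\Phi$ is Borel. Moreover $\dim\Phi(v)\geq k$ if and only if there are independent vectors $e_1,\dots,e_k$ with $\cc(v+e_i)+\cc(v-e_i)\leq2\cc(v)<\infty$. Since $\cc$ is continuous on its closed domain, the set of these $v$ is $\sigma$-compact. The set of $y$ with $P\to(0,y)$ is compact. By (AK), $r$ is Borel, and there is a Borel choice $y(x)$ of a minimizer for $x$ with $\dim\Phi(y(x)-x)=r(1,x)$.

Put $v:=y(x)-x$ and $P_\varepsilon:=(1+\varepsilon,x-\varepsilon v)$. We claim that $x\in G$ if and only if
\[
P_\varepsilon\to(0,y(x))\quad\text{and}\quad r(P_\varepsilon)=r(1,x)\qquad\text{for some rational }\varepsilon>0,
\]
and that in this case $F(x)=\Phi(v)$. This proves that $G$ and $F$ are Borel.

If the condition holds, then $x$ lies in the cell of $(P_\varepsilon,(0,y(x)))$, whose face is $\Phi(v)$. Conversely, let $x$ lie in the cell of $(P,R)$, with face $O$. Then $v\in O$ and $v(P,(1,x))\in\ri O$, so $v(P,P_\varepsilon)\in O$ for small $\varepsilon$. By Lemma \ref{L_concat},
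\[
P\to P_\varepsilon\to(1,x)\to(0,y(x)).
\]
Since $r(P)=r(1,x)$, the condition follows from \eqref{E_rank}.

(2) A point belongs to $\supp\pi_\a$ if and only if $\pi_\a$ charges every rational ball containing it, which is a Borel condition. For fixed $j$ and $k$, consider the tuples $(\a,y_0,x_1,y_1,\dots,x_k,y_k,x)$ describing a chain in $\supp\pi_\a$ from $y_0$ to a point $x\in B_j$. They form a Borel set. Its sections at fixed $(\a,y_0)$ are intersections of a closed set with an open set, hence $\sigma$-compact. By (AK), $\{(\a,y_0):\ B_j\cap\mathcal R_\a(y_0)\neq\emptyset\}$ is Borel.
\end{proof}

\end{document}
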